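\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathcal{S}^{n-1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbbm{1}}

\title[Embedding theorem for Walsh Brownian motion]{A Short Proof of the Embedding Theorem for Walsh Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skorokhod embedding problem, Walsh Brownian motion, Hitting distribution, Vallois' embedding}

\begin{document}

\begin{abstract}
Consider a Walsh Brownian motion with spinning measure $\kappa$, and a target law $\mu$ on $\mathbb{R}^n$. Bayraktar and Zhang proved that $\mu$ can be embedded exactly when its angular part is absolutely continuous with respect to $\kappa$. We give a short constructive proof, in which one change of variables exhibits $\mu$ as a mixture of hitting distributions. The construction needs no potential theory, no stochastic calculus and no external randomization. We also use it to shorten the treatment of integrable solutions and of Vallois' embedding.
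\end{abstract}

\maketitle

\section{Introduction}

Given a process $Z$ and a law $\mu$, the Skorokhod embedding problem asks for a finite stopping time $\tau$ with $Z_\tau\sim\mu$. When there is one, $\mu$ is called a stopping distribution of $Z$. For linear Brownian motion, Skorokhod \cite{Sk} wrote a centered law as a mixture of two-point laws and stopped at the exit from a random interval. The many later solutions are surveyed in \cite{Ob}.

Bayraktar and Zhang \cite{BZ} studied the problem for Walsh Brownian motion started at the origin $\zero\in\mathbb{R}^n$. This process is obtained by placing each excursion of a reflecting Brownian motion on a random ray, drawn from a probability measure $\kappa$ on the unit sphere $\Sph$ (see \cite{Wa}, \cite{BPY}). If $\kappa$ has no atoms, any given point other than $\zero$ is almost surely never visited. So one cannot sample a point from $\mu$ and wait for the process to reach it.

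We keep the notation of \cite{BZ} and exclude the trivial case $\mu=\delta_{\zero}$. Let $\tilde\mu_1$ be the law of $z/|z|$ under $\mu(\,\cdot\mid z\neq\zero)$. Let $(\tilde\mu_\gamma)_{\gamma\in\Sph}$ be a probability kernel on $[0,+\infty)$, with $\tilde\mu_\gamma(\{0\})=\mu(\{\zero\})$, such that $\mu$ is the image of $\tilde\mu_1(d\gamma)\tilde\mu_\gamma(dr)$ under $(\gamma,r)\mapsto r\gamma$. Put $m_\gamma=\int r\,\tilde\mu_\gamma(dr)$ and $m=\int|z|\,\mu(dz)$.

The main theorem of Bayraktar and Zhang, \cite[Theorem 3.1]{BZ}, says that $\mu$ is a stopping distribution exactly when $\tilde\mu_1\ll\kappa$.\footnote{All numbering and comparisons refer to the arXiv version of \cite{BZ} from May 2019. We have not consulted the journal version.} Their proof rests on Rost's existence theorem for Markov processes \cite{Ro}. To verify Rost's criterion, they describe the $\alpha$-excessive functions of the process with the help of its It\^o formula, and then estimate uniformly over these functions.

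We prove the theorem directly in Theorem~\ref{thm:main}. The process first meets a surface $r=\rho(\gamma)$ in a direction whose law is proportional to $\kappa(d\gamma)/\rho(\gamma)$. To cancel the factor $1/\rho$, we weight $\mu$ by the radius and take quantiles on every ray. This gives a family of surfaces $(\rho_s)_{s\geq0}$, and $\mu$ is a mixture of their hitting distributions. The stopping time is explicit and belongs to the natural filtration, whereas Rost's theorem allows randomization. Rost's criterion, which is part of the statement in \cite{BZ}, comes out as a consequence.

The mixture idea is Skorokhod's. For linear Brownian motion and a centered target, our surfaces are the endpoints of his intervals (see \cite[Section 3.1]{Ob}). Using the position at time $1$ as a source of randomness is attributed to Doob in \cite[Section 2.3]{Ob}. Embeddings by randomized hitting times were obtained through potential theory by Heath \cite{He} and Fitzsimmons \cite{Fi}. Bertoin and Le Jan \cite{BL} used additive functionals to embed smooth measures in a Hunt process started at a regular recurrent point. None of these theorems is used below.

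The same quantiles give the other conclusions of \cite{BZ}. An integrable solution exists exactly when $\mu$ has a finite second moment and
\begin{equation}\label{eq:centered}
\kappa(d\gamma)=\frac{m_\gamma}{m}\,\tilde\mu_1(d\gamma); \tag{$*$}
\end{equation}
see Theorem~\ref{thm:integrable}. Under \eqref{eq:centered}, running through the surfaces inwards as the local time grows gives the Vallois type embedding of \cite{BZ}. We prove its optimality by a differential inequality, without constructing a dual optimizer.

Section 2 recalls the process and computes its hitting distributions. Section 3 proves the main theorem, and does not depend on anything after it. Sections 4 and 5 treat integrable solutions and Vallois' embedding.

\section{Walsh Brownian Motion and its hitting distributions}

\subsection{Walsh Brownian motion}
Write $Z_t=R_t\Gamma_t$, where $R_t=|Z_t|$ and $\Gamma_t\in\Sph$, with $\Gamma_t$ a fixed unit vector when $R_t=0$. The radial part $R$ is a reflecting Brownian motion started at $0$. The direction $\Gamma$ is constant on each excursion interval of $R$. Conditionally on $R$, the directions of the excursions are independent with law $\kappa$. The process $Z$ is a continuous Feller process, and in particular it is strong Markov (see \cite[Section 2]{BPY}, \cite[Section 2]{FK}).

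Stopping times may refer to any filtration that satisfies the usual conditions and for which $Z$ is strong Markov. The augmented natural filtration of $Z$ is denoted by $\mathcal{F}^Z$.

Let $L$ be the local time of $R$ at $0$, normalized so that $R-L$ is a Brownian motion. By It\^o's theorem, the excursions of $R$, indexed by local time, form a Poisson point process, and those of height at least $x$ arrive at rate $1/x$ (see \cite[Chapter XII]{RY}). Record for each excursion its local time $l$, its direction $\gamma$ and its height $h$. Since the directions are independent marks, the triples $(l,\gamma,h)$ form a Poisson point process with intensity
\begin{equation}\label{eq:ito}
dl\;\kappa(d\gamma)\;\frac{dh}{h^2}.
\end{equation}

\subsection{Hitting distributions}
For a Borel function $\rho:\Sph\to[0,+\infty]$, define
$$\tau(\rho)=\inf\{t\geq0:\ R_t\geq\rho(\Gamma_t)\},\qquad \lambda(\rho)=\int_{\Sph}\frac{\kappa(d\gamma)}{\rho(\gamma)}.$$
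Here and below, a direction with $\rho(\gamma)=+\infty$ contributes zero to the integral. For bounded $\rho$, the next formula is derived by stochastic calculus in \cite[Proposition 2.1]{BZ}.

\begin{lemma}\label{lem:hit}
Suppose $\rho>0$ and $0<\lambda(\rho)<+\infty$. Then $\tau(\rho)$ is almost surely finite, and for every Borel function $\varphi\geq0$,
$$\lambda(\rho)\,\E[\varphi(Z_{\tau(\rho)})]=\int_{\Sph}\frac{\varphi(\rho(\gamma)\gamma)}{\rho(\gamma)}\,\kappa(d\gamma).$$
\end{lemma}

\begin{proof}
Keep the excursions with $h\geq\rho(\gamma)$. By \eqref{eq:ito}, their pairs $(l,\gamma)$ form a Poisson point process with intensity $dl\,\kappa(d\gamma)/\rho(\gamma)$. The total rate $\lambda(\rho)$ is positive and finite. So there is a first kept excursion, and its direction $\gamma$ has law $\kappa(d\gamma)/(\lambda(\rho)\rho(\gamma))$. Since $\rho>0$, the time $\tau(\rho)$ falls within this excursion, and $Z_{\tau(\rho)}=\rho(\gamma)\gamma$ by continuity.
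\end{proof}

\section{Almost surely finite solutions}

Let $\mathfrak{S}^\alpha$ be the set of $\alpha$-excessive functions of $Z$. These appear only in the last assertion of the theorem. For it we use the optional sampling inequality $\E[e^{-\alpha\tau}g(Z_\tau)]\leq g(\zero)$, which holds for $g\in\mathfrak{S}^\alpha$ and every finite stopping time $\tau$ (see \cite[Chapter II, Section 2]{BG}).

\begin{thm}\label{thm:main}
The law $\mu$ is a stopping distribution of $Z$ if and only if $\tilde\mu_1\ll\kappa$. In that case it is embedded by a finite $\mathcal{F}^Z$-stopping time, and Rost's criterion holds:
\begin{equation}\label{eq:rost}
\sup_{g\in\mathfrak{S}^\alpha,\ g\leq1}\langle\mu-\delta_{\zero},g\rangle\ \downarrow\ 0\qquad\text{as }\alpha\downarrow0.
\end{equation}
\end{thm}

\begin{proof}
\emph{Necessity.} If $\kappa(A)=0$, then almost surely none of the countably many excursions has its direction in $A$. So a stopping distribution gives no mass to $\{r\gamma: r>0,\ \gamma\in A\}$, that is, $\tilde\mu_1(A)=0$.

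\emph{Sufficiency.} Let $f$ be a finite Borel version of $d\tilde\mu_1/d\kappa$. On each ray, define a locally finite measure and its quantiles by
\begin{equation}\label{eq:quantile}
\nu_\gamma(dr)=f(\gamma)\,r\,\tilde\mu_\gamma(dr),\qquad \rho_s(\gamma)=\inf\{x\geq0:\ \nu_\gamma([0,x])\geq s\},\quad s\geq0,
\end{equation}
with $\inf\emptyset=+\infty$. For finite $x$, we have $\rho_s(\gamma)\leq x$ exactly when $s\leq\nu_\gamma([0,x])$. It follows that $\rho_s(\gamma)$ is jointly Borel, that $\rho_0=0$, and that $\rho_s>0$ for $s>0$. It also follows that $s\mapsto\rho_s(\gamma)$, where finite, carries Lebesgue measure to $\nu_\gamma$. Hence, for Borel $\varphi\geq0$,
\begin{equation}\label{eq:key}
\int_0^{+\infty}ds\int_{\Sph}\frac{\varphi(\rho_s(\gamma)\gamma)}{\rho_s(\gamma)}\,\kappa(d\gamma)
=\int_{\Sph}\kappa(d\gamma)\int_{(0,+\infty)}\frac{\varphi(r\gamma)}{r}\,\nu_\gamma(dr)
=\int_{\mathbb{R}^n\setminus\{\zero\}}\varphi\,d\mu .
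\end{equation}
Taking $\varphi=1$ shows that
$$\pi(ds)=\mu(\{\zero\})\,\delta_0(ds)+\lambda(\rho_s)\,ds$$
is a probability measure on $[0,+\infty)$. In particular $0<\lambda(\rho_s)<+\infty$ for $\pi$-almost every $s>0$, so Lemma~\ref{lem:hit} applies to these $\rho_s$. Since $\tau(\rho_0)=0$, identity \eqref{eq:key} becomes
\begin{equation}\label{eq:mixture}
\int\E[\varphi(Z_{\tau(\rho_s)})]\,\pi(ds)=\int_{\mathbb{R}^n}\varphi\,d\mu .
\end{equation}

It remains to choose $s$ at random. As $R_1$ has a continuous distribution, some Borel function $\xi$ of $R_1$ has law $\pi$. Let $D=\inf\{t\geq1: R_t=0\}$, which is almost surely finite, and set
$$\tau=\inf\{t\geq D:\ R_t\geq\rho_\xi(\Gamma_t)\}.$$
This is the d\'ebut of a progressive set, so it is an $\mathcal{F}^Z$-stopping time. By the strong Markov property, $(Z_{D+t})_{t\geq0}$ is a copy of $Z$ independent of $\xi$. Therefore $\tau$ is almost surely finite, and $Z_\tau\sim\mu$ by \eqref{eq:mixture}.

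\emph{Rost's criterion.} For $g\in\mathfrak{S}^\alpha$ with $g\leq1$,
$$\langle\mu-\delta_{\zero},g\rangle\leq\E[(1-e^{-\alpha\tau})g(Z_\tau)]\leq\E[1-e^{-\alpha\tau}],$$
and the right-hand side tends to $0$ with $\alpha$. The sets $\mathfrak{S}^\alpha$ contain $0$ and shrink as $\alpha$ decreases, so \eqref{eq:rost} follows.
\end{proof}

\section{Integrable solutions}

Let $\mathcal{T}$ be the set of finite stopping times $\sigma$ for which $Z_\sigma\sim\mu$ and $Z^\sigma=(Z_{t\wedge\sigma})_{t\geq0}$ is uniformly integrable. We first collect what optional sampling says about such times.

\begin{lemma}\label{lem:ui}
Let $\sigma$ be a finite stopping time. Then $Z^\sigma$ is uniformly integrable if and only if $\E[L_\sigma]=\E[R_\sigma]<+\infty$. In that case $\E[\sigma]=\E[R_\sigma^2]$, and for Borel $\psi\geq0$ and $l\in[0,+\infty]$,
\begin{equation}\label{eq:balance}
\E\big[\psi(\Gamma_\sigma)R_\sigma\ind_{\{L_\sigma\leq l\}}\big]=\E[L_\sigma\wedge l]\int_{\Sph}\psi\,d\kappa .
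\end{equation}
\end{lemma}

\begin{proof}
We have $\E[R_{t\wedge\sigma}]=\E[L_{t\wedge\sigma}]\uparrow\E[L_\sigma]$, which gives the ``only if'' part. Conversely, if $\E[L_\sigma]=\E[R_\sigma]<+\infty$, then $R_{t\wedge\sigma}\to R_\sigma$ in $L^1$ by Scheff\'e's lemma. The martingale $R^\sigma-L^\sigma$ then converges in $L^1$. So it is uniformly integrable, and so is $R^\sigma$.

In that case $R^\sigma$ is a uniformly integrable non-negative submartingale, and Jensen's inequality gives $\E[t\wedge\sigma]=\E[R_{t\wedge\sigma}^2]\leq\E[R_\sigma^2]$. Together with Fatou's lemma, this yields $\E[\sigma]=\E[R_\sigma^2]$.

For \eqref{eq:balance}, monotone convergence lets us take $\psi$ bounded. Put $\bar\psi=\int\psi\,d\kappa$. The continuous process $(\psi(\Gamma_t)-\bar\psi)R_t$ is a martingale, because its mean is constant from any starting point $r\gamma$. Indeed, paths that have visited $\zero$ by time $t$ contribute nothing, as their direction has law $\kappa$ given $R$. The other paths contribute $(\psi(\gamma)-\bar\psi)r$, as Brownian motion absorbed at $0$ is a martingale.

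Adding $\bar\psi(R-L)$, we see that $\psi(\Gamma)R-\bar\psi L$ is a martingale. It is uniformly integrable when stopped at $\sigma$. Sample it at $\sigma\wedge I_l$, where $I_l=\inf\{t:L_t>l\}$. Since $\{\sigma\leq I_l\}=\{L_\sigma\leq l\}$, and $R_{I_l}=0$ for finite $l$, we obtain \eqref{eq:balance}.
\end{proof}

\begin{thm}\label{thm:integrable}
The set $\mathcal{T}$ is non-empty if and only if $m<+\infty$ and \eqref{eq:centered} holds. An integrable stopping time embedding $\mu$ exists if and only if, in addition, $\int|z|^2\mu(dz)<+\infty$.
\end{thm}

\begin{proof}
If $\sigma\in\mathcal{T}$, then $\E[L_\sigma]=m<+\infty$. With $l=+\infty$, identity \eqref{eq:balance} reads $\int\psi(\gamma)m_\gamma\,\tilde\mu_1(d\gamma)=m\int\psi\,d\kappa$, which is \eqref{eq:centered}. The converse is Theorem~\ref{thm:vallois} below.

If $\sigma$ embeds $\mu$ and $\E[\sigma]<+\infty$, then $\E[R_{t\wedge\sigma}^2]\leq\E[\sigma]$ for all $t$, so $\sigma\in\mathcal{T}$. Every $\sigma\in\mathcal{T}$ has mean $\int|z|^2\mu(dz)$ by Lemma~\ref{lem:ui}. This proves the second assertion.
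\end{proof}

The necessity argument is essentially that of \cite[Proposition 4.1]{BZ}. For existence, \cite[Theorem 4.1]{BZ} analyzes a separate iterative scheme of Dubins type, which we neither need nor revisit.

\section{Vallois' embedding}

Vallois \cite{Va} found the Brownian embeddings that are extremal for convex functions of the local time; see also Cox and Hobson \cite{CH} and Cox, Hobson and Ob\l\'oj \cite{CHO}. The minimizing one was extended to Walsh Brownian motion in \cite[Section 5]{BZ}. The excursion computation below is the one used there, but the barrier is now read off from \eqref{eq:quantile}.

Assume that $m<+\infty$ and that \eqref{eq:centered} holds. After changing the kernel on a null set, we have $0<m_\gamma<+\infty$ for every $\gamma$. We may then take $f(\gamma)=m/m_\gamma$ in \eqref{eq:quantile}, so that every $\nu_\gamma$ has total mass $m$. Thus $\rho_s$ is finite for $s<m$ and infinite for $s>m$.

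\subsection{Construction}
For $0<s<m$, let $b_s=\rho_{m-s}$. These surfaces are non-increasing in $s$, and \eqref{eq:key} holds with $b_s$ in place of $\rho_s$ and with $s$ ranging over $(0,m)$. The function $s\mapsto\lambda(b_s)$ is positive, non-decreasing and integrable on $(0,m)$, hence finite. For $0\leq s\leq m$, define
$$\Lambda(s)=1-\int_0^s\lambda(b_v)\,dv,\qquad H(s)=\int_0^s\frac{dv}{\Lambda(v)} .$$
The function $\Lambda$ decreases strictly from $1$ to $\mu(\{\zero\})$. Put $a_\gamma(H(s))=b_s(\gamma)$ for $0<s<m$. Put also $a_\gamma(0)=+\infty$, and $a_\gamma(l)=0$ for $l\geq H(m)$. The stopping time is
$$\tau^*=\inf\{t\geq0:\ R_t\geq a_{\Gamma_t}(L_t)\}.$$

\begin{thm}\label{thm:vallois}
The $\mathcal{F}^Z$-stopping time $\tau^*$ belongs to $\mathcal{T}$, and
\begin{equation}\label{eq:truncated}
\E[L_{\tau^*}\wedge H(s)]=s,\qquad 0\leq s\leq m.
\end{equation}
\end{thm}

\begin{proof}
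Keep the excursions with $l<H(m)$ and $h\geq a_\gamma(l)$, and label them by $s=H^{-1}(l)$. By \eqref{eq:ito}, their pairs $(s,\gamma)$ form a Poisson point process on $(0,m)\times\Sph$ with intensity $ds\,\kappa(d\gamma)/(\Lambda(s)b_s(\gamma))$. For $s<m$, the probability that no label lies in $(0,s]$ is
$$\exp\Big(-\int_0^s\frac{\lambda(b_v)}{\Lambda(v)}\,dv\Big)=\Lambda(s).$$
So the first pair has the sub-probability law $ds\,\kappa(d\gamma)/b_s(\gamma)$. When it exists, $L_{\tau^*}=H(s)$ and $Z_{\tau^*}=b_s(\gamma)\gamma$. By \eqref{eq:key}, this accounts exactly for the restriction of $\mu$ to $\mathbb{R}^n\setminus\{\zero\}$.

With the remaining probability $\mu(\{\zero\})$, no excursion is kept. If this probability is positive, then $H(m)\leq m/\mu(\{\zero\})$ is finite, and on that event we stop at $\zero$ when $L$ first reaches $H(m)$. Hence $\tau^*$ is finite and $Z_{\tau^*}\sim\mu$.

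Finally, $\Prob[L_{\tau^*}>H(v)]=\Lambda(v)=1/H'(v)$ for $v<m$, and integrating against $dH(v)$ gives \eqref{eq:truncated}. Since $L_{\tau^*}\leq H(m)$, we get $\E[L_{\tau^*}]=m=\E[R_{\tau^*}]$. So $\tau^*\in\mathcal{T}$ by Lemma~\ref{lem:ui}.
\end{proof}

\begin{remark}
In \cite{BZ} the barrier is built from the point $\zeta_\gamma(s)$ where a line through $(0,s)$ touches the convex function $c_\gamma(r)=\int\max(mx/m_\gamma,r)\,\tilde\mu_\gamma(dx)$. The left tangent to $c_\gamma$ at $r$ has intercept $\nu_\gamma([m_\gamma r/m,+\infty))$. So $m_\gamma\zeta_\gamma(s)/m$ is the left-continuous version of $s\mapsto b_s(\gamma)$, and $\tau^*$ is almost surely the stopping time of \cite[Section 5.1]{BZ}.
\end{remark}

\subsection{Optimality}

\begin{thm}\label{thm:optimal}
For every convex $\Psi:[0,+\infty)\to\mathbb{R}$ and every $\sigma\in\mathcal{T}$, we have $\E[\Psi(L_{\tau^*})]\leq\E[\Psi(L_\sigma)]$.
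\end{thm}

\begin{proof}
Let $u(l)=\E[L_\sigma\wedge l]$. This Lipschitz function increases from $0$ to $m$, and it is positive for $l>0$. Fix $l>0$ with $s:=u(l)<m$, and put $X=R_\sigma/b_s(\Gamma_\sigma)$. By \eqref{eq:balance},
$$\E[X\ind_{\{L_\sigma\leq l\}}]=s\lambda(b_s).$$
Since $Z_\sigma\sim\mu$ and $b_v$ is non-increasing in $v$, identity \eqref{eq:key} gives
$$\E[(X-1)^+]=\int_0^m dv\int_{\Sph}\Big(\frac1{b_s(\gamma)}-\frac1{b_v(\gamma)}\Big)^+\kappa(d\gamma)=s\lambda(b_s)-1+\Lambda(s).$$
Now $\ind_{\{L_\sigma\leq l\}}\geq X\ind_{\{L_\sigma\leq l\}}-(X-1)^+$. Taking expectations yields $\Prob[L_\sigma\leq l]\geq1-\Lambda(s)$, so the right derivative of $u$ satisfies
$$u'(l)=\Prob[L_\sigma>l]\leq\Lambda(u(l)).$$
Integrating, we get $H(u(l))\leq l$ as long as $u(l)<m$. As $u$ is continuous, it follows that $u(H(s))\leq s$ for all $s<m$. By \eqref{eq:truncated}, this says that $\E[L_\sigma\wedge l]\leq\E[L_{\tau^*}\wedge l]$ for $l<H(m)$. The same holds for $l\geq H(m)$, where the right-hand side is $m$.

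Both local times have mean $m$, so $\E[(L_{\tau^*}-l)^+]\leq\E[(L_\sigma-l)^+]$ for all $l\geq0$. This proves the claim when $\Psi$ is a maximum of finitely many affine functions. A general $\Psi$ dominates a sequence of such functions that increases to $\Psi$ on $(0,+\infty)$. Since $L_{\tau^*}>0$ almost surely, monotone convergence completes the proof.
\end{proof}

\end{document}
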